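\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2_+}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}

\title{A short proof of Metsch's theorems on the\\
area-preserving Willmore flow of small bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Metsch proved that the area-preserving Willmore flow of a small almost
half-sphere, attached orthogonally to the boundary $S$ of a domain, is global,
that its barycenter drifts along the gradient of the mean curvature of $S$, and
that it converges if this mean curvature is a Morse function. We give a short
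proof of all three results. The boundary conditions and constraints are relaxed
so that the time-$T$ map of the flow becomes a contraction on a full ball of
$C^{4,\gamma}$, and the drift is read off from a flux formula. The only PDE
result we quote is the linear parabolic Schauder theorem.
\end{abstract}
\textbf{MSC2020 Subject Classification}: 53E40, 35K35, 47J07

\section{Introduction}

Let $\phi:\Sp\to\R^3$ be an immersion of the closed upper half-sphere with unit
normal $\nu$, inner conormal $\eta$, mean curvature $H$ and traceless second
fundamental form $h^0$. Its \emph{Willmore energy} and the scalar gradient of
this energy are
\[
\cW(\phi)=\frac14\int H^2\,d\mu,\qquad W=\frac12\big(\Delta_\phi H+|h^0|^2H\big).
\]
Let $\Omega\subset\R^3$ be a bounded domain whose boundary $S$ has inner normal
$N$, second fundamental form $h^S$ and mean curvature $H^S$. The
\emph{area-preserving Willmore flow} with free boundary on $S$ is the equation
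\begin{equation}\label{flow}
\langle\dot\phi,\nu\rangle=-W+\alpha[\phi]H,\qquad
\alpha[\phi]:=\frac{\int WH\,d\mu}{\int H^2\,d\mu},
\end{equation}
together with the boundary conditions
\begin{equation}\label{bc}
\phi\in S,\qquad \eta=N\circ\phi,\qquad
\partial_\eta H+h^S(\nu,\nu)H=0\qquad\text{on }\partial\Sp .
\end{equation}
Stationary solutions are called \emph{critical points}.

Alessandroni and Kuwert \cite{AK} found critical points close to small
half-spheres, and Metsch \cite{Me} described the flow of such surfaces. The
three theorems below are his, and our purpose is to give them a simpler proof.
He assumes $\Omega\in C^{17}$ or $C^{21}$. Here we assume throughout that
$\Omega\in C^{14}$, and we fix $\gamma\in(0,1)$. The class $\cS(\lambda,\theta)$
consists of almost half-spheres of area $2\pi\lambda^2$ whose rescaled graph
function has $C^{4,\gamma}$-norm less than $\theta$; see
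Subsection~\ref{terminology}.

\begin{theorem}[Long-time existence]\label{thm1}
There are $\lambda_0,\theta_0,\theta_1>0$ such that the following holds
whenever $0<\lambda\le\lambda_0$ and $\phi_0\in\cS(\lambda,\theta_0)$ satisfies
\eqref{bc}.
\begin{enumerate}
\item Problem \eqref{flow}, \eqref{bc} has a classical solution on $[0,\infty)$
with $\phi(0)=\phi_0$ and $\phi(t)\in\cS(\lambda,\theta_1)$ for all $t$. Every
classical solution starting at $\phi_0$ is a reparameterization of it.
\item Every sequence $t_n\to\infty$ has a subsequence along which $\phi(t_n)$
converges to a critical point, in $C^{4,\beta}$ for all $\beta<\gamma$.
\end{enumerate}
\end{theorem}

Condition \eqref{bc} for $\phi_0$ is the admissibility condition (A1) of
\cite{Me}. It is necessary, because a solution is continuous in $C^4$ up to
$t=0$.

In \cite{Me} the solution is built by successive applications of the implicit
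function theorem: to the boundary conditions, to a forced equation, to the flow
with prescribed barycenter curve, and to that curve. We apply it once. All
boundary conditions and constraints are collected in one quantity $Q$. Instead
of $Q=0$ we impose $Q(t)=\chi(t)Q(0)$, where $\chi$ decreases from $1$ to $0$.
This changes nothing for admissible data. But now \emph{every} small function
is an initial value, and the linearized problem has no neutral modes. For large
$T$ the time-$T$ map $\Phi$ therefore satisfies
\begin{equation}\label{introcontr}
\|\Phi(u,G)-\Phi(\tilde u,\tilde G)\|\le\tfrac12\|u-\tilde u\|+C\|G-\tilde G\|_{\cG},
\end{equation}
where $u$ is the graph function and $G$ describes the rescaled surface $S$.
Comparison with the round half-sphere on a plane gives long-time existence.

The charts, the normalization by the barycenter and the iteration over long time
steps are taken from \cite{AK,Me}; the method goes back to Ye \cite{Ye}. General
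stability theorems are available for manifolds of equilibria \cite{AAG}, and for
local minimizers of the unconstrained free boundary Willmore problem with
analytic $S$ \cite{DRSS}. They do not cover bubbles that travel along $S$, and
we do not use them.

Let $\cS^-(\lambda,K)\subset\cS(\lambda,K\lambda)$ be the class in which the odd
part of the graph function has norm at most $K\lambda^2$. It was introduced in
\cite{Me}, following Bellettini and Fusco \cite{BF}.

\begin{theorem}[Long-time behaviour]\label{thm2}\hfill
\begin{enumerate}
\item There are $K=K(\Omega,\gamma)$ and $T_0=T_0(\lambda,\theta_0)$ such that
the solutions of Theorem~\ref{thm1} lie in $\cS^-(\lambda,K)$ for $t\ge T_0$.
\item For each $M>0$ there are $\lambda_0(M),C(M)>0$ such that, for
$\lambda\le\lambda_0(M)$, the barycenter $\xi(t)$ of any solution in
$\cS^-(\lambda,M)$ satisfies
\[
\sup_{t\ge0}\Big|\dot\xi(t)-\frac3{2\lambda}\nabla H^S(\xi(t))\Big|\le C(M).
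\]
\end{enumerate}
\end{theorem}

The first part follows from \eqref{introcontr} applied to a solution and its
reflection. For the second part, translation invariance turns $\int W\nu\,d\mu$
into a boundary integral that contains only second derivatives. This replaces
the second-order expansions of the Willmore and boundary operators in \cite{Me}.
The underlying conservation law is well known \cite{Ri,GTT}, and Lamm and
Metzger \cite{LM} used approximate translations to detect the gradient of the
scalar curvature on small closed surfaces.

\begin{theorem}[Convergence]\label{thm3}
Suppose that all critical points of $H^S$ are nondegenerate. Then $\lambda_0$
can be chosen so that every solution of Theorem~\ref{thm1}, suitably
parameterized, converges to a critical point $\phi_*\in\cS^-(\lambda,K)$ as
$t\to\infty$, in $C^{4,\beta}$ for all $\beta<\gamma$. The limit is one of the
Alessandroni--Kuwert surfaces described in \cite[Appendix B]{Me}.
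\end{theorem}

The proof in \cite{Me} combines a stabilization lemma for $\xi$ with a
uniqueness theorem from \cite{AK}. We need neither. Critical points are fixed
points of $\Phi$, and the flux formula shows that there are only finitely many.

\section{Preliminaries}

\subsection{Terminology}\label{terminology}

Our signs are such that the unit half-sphere has $\nu=-\omega$, $\eta=e_3$ and
$H=2$. The shape operator $A^S=-DN$ is extended by zero on the normal line, and
$h^S(v,w)=\langle A^Sv,w\rangle$. We write $\int$ and $\oint$ for integrals over
$\Sp$ and $\partial\Sp$. We identify $\R^2$ with $\R^2\times\{0\}$ and write
$y'$ for the horizontal part of $y\in\R^3$.

The norm of $C^{4,\gamma}(\Sp)$ is denoted by $\|\cdot\|$, and the parabolic
H\"older spaces $C^{k+\gamma}_T$ are recalled in Appendix~\ref{app}. All these
norms are defined by the round metric, so they are $O(2)$-invariant. Let
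$r=\operatorname{diag}(-1,-1,1)$. The even and odd parts of a function $u$ on
$\Sp$ are $u^\pm=\frac12(u\pm u\circ r)$.

\paragraph{Almost half-spheres.}
A \emph{frame} is a pair $b=(p,R)$ with $p\in S$, $R\in O(3)$ and $Re_3=N(p)$.
The frames form a compact $C^{13}$-manifold $P$. Near $0$, the surface
$R^{-1}(S-p)$ is the graph of a function $\sigma_b$ with $\sigma_b(0)=0$ and
$D\sigma_b(0)=0$. Put
\[
F_b(y):=p+R\big(y+\sigma_b(y')e_3\big),\qquad
\phi^\lambda_{b,u}(\omega):=F_b\big(\lambda(1+u(\omega))\omega\big).
\]
The chart $F_b$ is defined on a ball independent of $b$, and is $C^{13}$ in
$(b,y)$.

The \emph{barycenter} of a small surface $\phi$ near $S$ is $\xi=\pi_S(c)$, where
$c$ is its center of mass and $\pi_S$ is the nearest point projection. Thus
$\xi$ is the nearby point of $S$ with $\int(\phi-\xi)\,d\mu\perp T_\xi S$. This
is the Riemannian barycenter of \cite{Me}, since the metrics used there are
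pullbacks of the Euclidean one.

The class $\cS(\lambda,\theta)$ consists of the maps $\phi^\lambda_{b,u}$ with
$\|u\|<\theta$ that meet $S$ orthogonally and have area $2\pi\lambda^2$ and
barycenter $p$. The class $\cS^-(\lambda,K)$ consists of those members of
$\cS(\lambda,K\lambda)$ for which $\|u^-\|\le K\lambda^2$. Changing the frame at
$p$ composes $\phi$ and $u$ with an element of $O(2)$, and preserves both
classes.

\subsection{The area-preserving Willmore flow}

We call a family of immersions $\phi(t)$ \emph{regular} if it is $C^1$ in
$(t,\omega)$ and $\|\phi(t)\|$ is locally bounded. A \emph{classical solution}
is a regular family satisfying \eqref{flow} and \eqref{bc}. We prove uniqueness
in this class. The solution we construct also belongs to $C^{4+\gamma}_T$ for
every $T$, as in \cite{Me}.

\begin{lemma}\label{variation}\hfill
\begin{enumerate}
\item Every $C^4$-immersion satisfying \eqref{bc} obeys the flux formula
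\begin{equation}\label{flux}
\int W\nu\,d\mu=\frac12\oint H\big(A^S\nu-h^0(\eta,\eta)N\big)\,ds .
\end{equation}
\item For a regular family with $V=\langle\dot\phi,\nu\rangle$ and an affine
function $g:\R^3\to\R$,
\begin{equation}\label{moments}
\frac d{dt}\int g(\phi)\,d\mu=\int\big(Dg\,\nu-g(\phi)H\big)V\,d\mu
-\oint g(\phi)\langle\dot\phi,\eta\rangle\,ds .
\end{equation}
If the family satisfies \eqref{bc}, the boundary integral vanishes and
$\frac d{dt}\cW(\phi)=\int WV\,d\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
A normal variation $f\nu$ changes $\nu$, $H$ and $d\mu$ at the rates
\begin{equation}\label{rates}
-\nabla f,\qquad \Delta_\phi f+|h|^2f,\qquad -Hf\,d\mu .
\end{equation}
For an arbitrary variation $X$ with $f=\langle X,\nu\rangle$, integration by
parts gives the usual formula
\[
D\cW(\phi)X=\int Wf\,d\mu+\frac12\oint\Big(f\,\partial_\eta H-H\,\partial_\eta f
-\frac12H^2\langle X,\eta\rangle\Big)ds .
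\]
Assume \eqref{bc} and let $\tau$ be the unit tangent of the boundary curve.
Differentiating $\langle\nu,N\rangle=0$ along $\tau$ gives
$h(\tau,\eta)=-h^S(\tau,\nu)$. Hence
\[
\partial_\eta f=\langle\partial_\eta X,\nu\rangle-h(\eta,\eta)\langle X,N\rangle
+h^S(\tau,\nu)\langle X,\tau\rangle .
\]
We insert this and the third-order boundary condition. As $\tau,\nu$ is an
orthonormal basis of the tangent plane of $S$, the result is
\begin{equation}\label{firstvar}
D\cW(\phi)X=\int Wf\,d\mu-\frac12\oint H\Big(\langle\partial_\eta X,\nu\rangle
+\langle A^S\nu,X\rangle-h^0(\eta,\eta)\langle X,N\rangle\Big)ds .
\end{equation}
For constant $X$ the left side vanishes, which proves \eqref{flux}.

For the second part take $X=\phi(t+s)-\phi(t)$. Then $X/s\to\dot\phi$ uniformly
as $s\to0$. Interpolation between $C^0$ and $C^{4,\gamma}$ gives
$\|X\|_{C^2}\le C|s|^{(2+\gamma)/(4+\gamma)}$, so $\|X\|_{C^2}^2=o(s)$. The
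functionals $\cW$ and $\int g(\phi)\,d\mu$ are smooth on the set of
$C^2$-immersions. Their increments therefore equal their first variations in the
direction $X$, up to $o(s)$. With the divergence theorem this yields
\eqref{moments}. If \eqref{bc} holds at times $t$ and $t+s$, then Taylor
expansion of the conditions $\phi\in S$ and $\langle\nu,N\circ\phi\rangle=0$
shows that
\[
\langle X,N\rangle=o(s),\qquad
\langle\partial_\eta X,\nu\rangle+\langle A^S\nu,X\rangle=o(s)
\qquad\text{on }\partial\Sp .
\]
So $\langle\dot\phi,\eta\rangle=0$, and the boundary term in \eqref{firstvar} is
$o(s)$.
\end{proof}

\subsection{A moving reference frame}\label{moving}

Let $b=(p,R)$. For small $a\in\R^2$ let $b(a)=(F_b(a),R(a))$ be the frame
obtained by projecting $Re_1,Re_2$ to the tangent plane at $F_b(a)$ and applying
the Gram--Schmidt process. We record the rescaled charts near $p$ in one map,
\[
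G_{b,\lambda}(a,y):=\lambda^{-1}R^{-1}\big(F_{b(\lambda a)}(\lambda y)-p\big),
\]
regarded as an element of $\cG:=C^9(\{|a|\le1,\ |y|\le2\},\R^3)$. Put
$G_0(a,y):=a+y$ and $G_{b,0}:=G_0$. For $G\in\cG$ put $G^r(a,y):=rG(-a,ry)$.

\begin{lemma}\label{charts}
For small $|\lambda|$ the map $(b,\lambda)\mapsto G_{b,\lambda}\in\cG$ is $C^3$,
and
\[
\|G_{b,\lambda}-G_0\|_\cG\le C|\lambda|,\qquad
\|G_{b,\lambda}-G^r_{b,\lambda}\|_\cG\le C\lambda^2 .
\]
\end{lemma}

\begin{proof}
The map $\Psi_b(a,y)=R^{-1}(F_{b(a)}(y)-p)$ is $C^{13}$ in all variables. Hence
\[
G_{b,\lambda}(a,y)=\int_0^1D\Psi_b(s\lambda a,s\lambda y)(a,y)\,ds
\]
is $C^{12}$ in all variables, which gives the first claim. Let
$B=D^2\sigma_b(0)$. Up to $O(|a|^2)$, the matrix $R^{-1}R(a)$ sends $e_i$ to
$e_i+(Ba)_ie_3$ for $i=1,2$, and $e_3$ to $e_3-Ba$. Therefore
\[
G_{b,\lambda}(a,y)=a+y+\lambda\Big(\tfrac12B(a+y',a+y')\,e_3-y_3\,Ba\Big)
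+O(\lambda^2)\quad\text{in }\cG .
\]
The terms of order $0$ and $1$ in $\lambda$ are invariant under $G\mapsto G^r$.
\end{proof}

For any $G$ near $G_0$ and small $u$ and $a$, consider the immersion
\[
\psi=\psi[u,a,G]:\quad\omega\mapsto G\big(a,(1+u(\omega))\omega\big).
\]
Its boundary lies on the surface $G(a,\{y_3=0\})$. In formulas concerning
$\psi$, the symbols $N$, $A^S$ and $h^S$ refer to this surface, with $N$ close
to $e_3$. Define $Q=(Q_1,\dots,Q_5)$ by
\begin{gather*}
Q_1=\langle\nu,N\rangle,\qquad Q_2=\partial_\eta H+h^S(\nu,\nu)H
\qquad\text{on }\partial\Sp,\\
Q_3=\int d\mu-2\pi,\qquad
Q_{3+i}=\int\big\langle\psi-G(a,0),\partial_{y_i}G(a,0)\big\rangle\,d\mu
\quad(i=1,2).
\end{gather*}
If $G=G_{b,\lambda}$, then $p+\lambda R\psi=\phi^\lambda_{b(\lambda a),u}$. In
this case $Q=0$ says exactly that this surface satisfies \eqref{bc}, has area
$2\pi\lambda^2$, and has the base point of $b(\lambda a)$ as its barycenter.

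\section{An abstract perturbation problem}

Fix a smooth function $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$.
Given $u_0\in C^{4,\gamma}(\Sp)$ and $G\in\cG$, we look for $z=(u,a,\alpha)$ in
\[
X_T:=C^{4+\gamma}_T\times\{a\in C^{1,\gamma/4}([0,T],\R^2):a(0)=0\}
\times C^{0,\gamma/4}([0,T])
\]
such that $\psi(t)=\psi[u(t),a(t),G]$ satisfies
\begin{equation}\label{system}
\langle\dot\psi,\nu\rangle+W-\alpha H=0,\qquad Q(t)=\chi(t)Q(0),\qquad u(0)=u_0 .
\end{equation}
The multiplier $\alpha$ is an unknown here, and $u_0$ need not satisfy any
compatibility condition. We regard $Q$ as an element of
\[
Y_T:=C^{3+\gamma}_T(\partial\Sp)\times C^{1+\gamma}_T(\partial\Sp)
\times C^{1,\gamma/4}([0,T],\R^3).
\]

For $(u_0,G)=(0,G_0)$ the round half-sphere $z=0$ is a solution. By
\eqref{rates}, the derivatives of $-W$ and $Q$ with respect to $u$ at this
solution are
\[
Lv=\tfrac12\Delta(\Delta+2)v,\qquad
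\Lambda v=\Big(\partial_\eta v,\ -\partial_\eta(\Delta+2)v,\ 2\!\int v,\
3\!\int v\omega_1,\ 3\!\int v\omega_2\Big),
\]
where the round metric is used. For $G=G_0$, neither $W$ nor $Q$ depends on $a$.

\begin{lemma}[The linearized problem]\label{linear}
Let $T\ge1$, $f\in C^\gamma_T$, $v_0\in C^{4,\gamma}(\Sp)$ and $q\in Y_T$ with
$q(0)=0$. Then
\begin{equation}\label{linsystem}
\dot v+Lv+2\alpha+\langle\dot a,\omega\rangle=f,\qquad
\Lambda v=q+\chi\Lambda v_0,\qquad v(0)=v_0
\end{equation}
has exactly one solution $(v,a,\alpha)\in X_T$. If $f=0$, $q=0$ and $T\ge2$,
then $\|v(T)\|\le Ce^{-12T}\|v_0\|$ with $C$ independent of $T$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the $L^2$-projection onto
$\mathcal K=\operatorname{span}\{1,\omega_1,\omega_2\}$. The formula
$\zeta(t)=2\int_0^t\alpha+\langle a(t),\omega\rangle$ identifies the pairs
$(a,\alpha)$ with the curves $\zeta\in C^{1,\gamma/4}([0,T],\mathcal K)$ that
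start at $0$. The operators $L,\Lambda_1,\Lambda_2$ vanish on $\mathcal K$. So
$w=v+\zeta$ has to solve $\dot w+Lw=f$ with the initial and boundary data
prescribed for $v$. These data are compatible because $q(0)=0$ and $\chi(0)=1$,
and Theorem~\ref{schauder} gives exactly one such $w$. The last three components
of $\Lambda$ prescribe $\Pi v$ as a $C^{1,\gamma/4}$-curve starting at
$\Pi v_0$. Thus $\zeta=\Pi w-\Pi v$ and $v=w-\zeta$ are determined, and
conversely these formulas define a solution.

Let $f=0$ and $q=0$. The case $T=1$ gives $\|v(1)\|\le C\|v_0\|$, and for
$t\ge1$ we have $\Lambda v=0$. The spherical harmonics that are even in
$\omega_3$ span $L^2(\Sp)$ and have zero conormal derivative. Let $v_l$ be the
component of $v$ of degree $l$. For $t\ge1$ the components of degree $0$ and $1$
vanish, since $\Pi v=0$. For $l\ge2$, Green's formula gives
\[
\dot v_l=-\kappa_lv_l,\qquad \kappa_l=\tfrac12(l-1)l(l+1)(l+2)\ge12 .
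\]
Sobolev's inequality on $\mathbb S^2$ yields $\|v_l\|\le Cl^7\|v_l\|_{L^2}$.
Hence
\[
\|v(T)\|\le C\sum_{l\ge2}l^7e^{-\kappa_l(T-1)}\|v(1)\|_{L^2}
\le Ce^{-12T}\|v_0\|.\qedhere
\]
\end{proof}

\begin{theorem}[The time-$T$ map]\label{contraction}
There are $T\ge2$ and $\varepsilon,\delta,C>0$ with the following properties.
\begin{enumerate}
\item If $\|u_0\|<\varepsilon$ and $\|G-G_0\|_\cG<\varepsilon$, then
\eqref{system} has exactly one solution $z=(u,a,\alpha)$ with
$\|z\|_{X_T}<\delta$. It is a Lipschitz and $C^3$ function of $(u_0,G)$.
\item The solution with data $(u_0\circ r,G^r)$ is $(u\circ r,-a,\alpha)$.
\item The map $\Phi(u_0,G):=u(T)$ satisfies $\Phi(0,G_0)=0$ and
\begin{equation}\label{contr}
\|\Phi(u_0,G)-\Phi(\tilde u_0,\tilde G)\|
\le\tfrac12\|u_0-\tilde u_0\|+C\|G-\tilde G\|_\cG .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $T$ such that $Ce^{-12T}\le\frac14$ in Lemma~\ref{linear}. Near
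$(0,G_0)\in X_T\times\cG$ consider
\[
\mathcal F(z,G):=\big(-\langle\dot\psi,\nu\rangle-W+\alpha H,\ Q-\chi Q(0),\ u(0)\big)
\in C^\gamma_T\times\{q\in Y_T:q(0)=0\}\times C^{4,\gamma}.
\]
We check that $\mathcal F$ is $C^3$. By Lemma~\ref{composition}, the quantities
$\psi\in C^{4+\gamma}_T$, $N\in C^{3+\gamma}_T$ and $A^S\in C^{1+\gamma}_T$ are
$C^3$ functions of $(z,G)$, and so are $G(a,0)$ and $\partial_{y_i}G(a,0)$ in
$C^{1,\gamma/4}$. Moreover $\nu$, $\partial_\eta H$ and $W$ are smooth
expressions in the derivatives of $\psi$ up to order $1$, $3$ and $4$
respectively. This settles the first component and $Q_1,Q_2$. The right side of
\eqref{moments} is a smooth function of $\psi\in C^{4+\gamma}_T$ with values in
$C^{0,\gamma/4}$. So $\int d\mu$ and $\int\psi\,d\mu$ are smooth functions of
$\psi$ with values in $C^{1,\gamma/4}$, which settles $Q_3,Q_4,Q_5$.

Problem \eqref{system} reads $\mathcal F(z,G)=(0,0,u_0)$, and its linearization
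at $(0,G_0)$ is \eqref{linsystem}. By Lemma~\ref{linear} the implicit function
theorem applies, and $\|D_{u_0}\Phi(0,G_0)\|\le\frac14$. For small
$\varepsilon$, the derivative of $z$ is bounded and
$\|D_{u_0}\Phi\|\le\frac12$. This proves parts 1 and 3. Finally,
$\psi[u\circ r,-a,G^r]=r\circ\psi[u,a,G]\circ r$. The reflected triple thus
solves the reflected problem and has the same norm, so part 2 follows from
uniqueness.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{Existence}\label{existence}

By \eqref{contr} with $(\tilde u_0,\tilde G)=(0,G_0)$ and Lemma~\ref{charts},
\[
\|\Phi(u_0,G_{b,\lambda})\|\le\tfrac12\|u_0\|+C_1\lambda .
\]
Choose $\theta_0<\varepsilon$. Then choose $\lambda_0$ such that
$2C_1\lambda_0\le\theta_0$ and $\|G_{b,\lambda}-G_0\|_\cG<\varepsilon$ for
$\lambda\le\lambda_0$. Let $\phi_0=\phi^\lambda_{b_0,u_0}$. Given
$b_n=(p_n,R_n)$ and $u_n$ with $\|u_n\|<\theta_0$, let $z_n=(u,a,\alpha)$ be the
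solution of \eqref{system} with data $(u_n,G_{b_n,\lambda})$, let $\psi_n$ be
the corresponding family of immersions, and put
\[
u_{n+1}:=u(T),\qquad b_{n+1}:=b_n(\lambda a(T)).
\]
Then $\|u_{n+1}\|<\theta_0$, so the iteration never stops, and
\begin{equation}\label{decay}
\|u_n\|\le2^{-n}\theta_0+2C_1\lambda,\qquad
\|z_n\|_{X_T}\le C_2(2^{-n}\theta_0+\lambda).
\end{equation}
Define
\[
\phi\big(\lambda^4(nT+t)\big):=p_n+\lambda R_n\psi_n(t),\qquad 0\le t\le T .
\]
Consecutive pieces agree at their common endpoint. By assumption $Q$ vanishes at
time $0$, so by induction it vanishes on every step. Hence $\phi(t)$ satisfies
\eqref{bc} and lies in $\cS(\lambda,\theta_1)$, where
$\theta_1:=2C_2(\theta_0+\lambda_0)$ is as small as we please. The area is
constant, so \eqref{moments} gives $\int HV\,d\mu=0$, that is,
$\alpha=\alpha[\psi_n]$. By scaling, $\phi$ solves \eqref{flow} on every step.

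The tangential velocity may jump between two steps. We remove these jumps by a
rotation. The normal velocity $V=-W+\alpha[\phi]H$ is continuous, so the
barycenter $\xi$ is $C^1$ by \eqref{moments}. Write the surfaces in the frame
$b(t)$ obtained from $b_0$ by parallel transport along $\xi$, and call the
result $\phi(t)=\phi^\lambda_{b(t),u(t)}$ again. On each step this composes
$\phi$ and $u$ with a rotation about $e_3$ whose angle is $C^{1,\gamma/4}$ in
time, so $\|u(t)\|$ and $\|u^-(t)\|$ are unchanged. Now $b$ is $C^1$ on
$[0,\infty)$, and
\[
V=\big\langle(\partial_bF_b)\,\dot b,\nu\big\rangle
+\lambda\dot u\,\langle DF_b\,\omega,\nu\rangle
\]
with $\langle DF_b\,\omega,\nu\rangle$ close to $-1$. Hence $\dot u$ and
$\dot\phi$ are continuous, and $\phi$ is a classical solution. Since $\dot\phi$
is of class $C^\gamma_T$ on each step, \eqref{interp} shows that
$\phi\in C^{4+\gamma}_{T'}$ for all $T'$.

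\subsection{Uniqueness}

Let $\tilde\phi$ be a classical solution on $[0,t_1)$ with
$\tilde\phi(0)=\phi_0$. Let $t_0$ be the supremum of the times up to which it is
a reparameterization of $\phi$, and suppose that $t_0<t_1$. If $t_0>0$, the
diffeomorphisms $\phi(t)^{-1}\circ\tilde\phi(t)$ converge in $C^1$ as
$t\uparrow t_0$. Their inverses are uniformly Lipschitz because
$\tilde\phi(t_0)$ is an immersion, so the limit is a diffeomorphism. In any case
we may therefore assume $\tilde\phi(t_0)=\phi(t_0)$.

We work in the fixed chart $F_b$ with $b=b(t_0)$. Put
$y=\lambda^{-1}F_b^{-1}\circ\tilde\phi(t)$. For $t$ near $t_0$ the map $y/|y|$
is $C^1$-close to the identity and preserves the equator, so it is a
diffeomorphism of $\Sp$. Thus $\tilde\phi(t)$ is a reparameterization of some
$\phi^\lambda_{b,\tilde u}$, and likewise $\phi(t)$ of some
$\phi^\lambda_{b,u}$. Shift $t_0$ to $0$ and rescale space and time as above. On
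a short interval $[0,s_0]$ with $s_0\le1$, the functions $u$ and $\tilde u$ are
$C^1$, bounded in $C^{4,\gamma}$, and bounded by $2\theta_1$ in $C^4$. With
$\psi=\psi[u,0,G_{b,\lambda}]$ and $m=\langle\partial\psi/\partial u,\nu\rangle$,
which is close to $-1$, we have
\begin{equation}\label{scalar}
\dot u+\frac Wm=\alpha\,\frac Hm,\qquad Q_1=Q_2=0,
\end{equation}
and the same holds for $\tilde u$. In particular $\dot u$ is bounded in
$C^{0,\gamma}$. Now \eqref{interp} gives the H\"older continuity in time of the
spatial derivatives, and \eqref{scalar} gives that of $\dot u$. So
$u,\tilde u\in C^{4+\gamma}_{s_0}$.

By the mean value formula, $w=\tilde u-u$ solves a linear problem
\[
\dot w+\mathcal Aw=(\tilde\alpha-\alpha)\tilde H/\tilde m,\qquad
\mathcal B_1w=\mathcal B_2w=0,\qquad w(0)=0 .
\]
For small $\theta_1$ and $\lambda_0$ it satisfies the hypotheses of
Theorem~\ref{schauder}. Hence
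\[
\|w\|_{C^{4+\gamma}_s}\le C\|\tilde\alpha-\alpha\|_{C^{0,\gamma/4}([0,s])}
\qquad(0<s\le s_0).
\]
The constant is independent of $s$, as one sees by extending the right side of
the equation from $[0,s]$ to $[0,s_0]$ constantly in time. Integration by parts
and \eqref{bc} give
\[
2\int WH\,d\mu=\int\big(|h^0|^2H^2-|\nabla H|^2\big)d\mu+\oint h^S(\nu,\nu)H^2\,ds,
\]
so $\alpha$ involves only three derivatives of $u$. For $k\le3$ the derivative
$\nabla^kw$ vanishes at $t=0$ and is H\"older continuous in time with exponent
$(1+\gamma)/4$. Therefore
\[
\|\tilde\alpha-\alpha\|_{C^{0,\gamma/4}([0,s])}\le Cs^{1/4}\|w\|_{C^{4+\gamma}_s}.
\]
It follows that $w=0$ for a short time, contrary to the choice of $t_0$.

\subsection{Subconvergence}\label{sub}

Let $D(t)=\int V^2\,d\mu$. Since $\int HV\,d\mu=0$, Lemma~\ref{variation} gives
$\frac d{dt}\cW=-D$, so $D$ is integrable on $[0,\infty)$. By \eqref{decay}, $D$
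is uniformly continuous. Hence $D(t)\to0$. Given $t_n\to\infty$, compactness of
$P$ and the Arzel\`a--Ascoli theorem provide a subsequence along which $b(t_n)$
converges and $u(t_n)$ converges in $C^{4,\beta}$ for all $\beta<\gamma$. Then
$\phi(t_n)$ converges in the same spaces. The limit satisfies \eqref{bc} and
$W=\alpha H$, so it is a critical point.\qed

\section{Proof of Theorem \ref{thm2}}

\subsection{Proof of the first part}\label{odd}

We compare the data $(u_n,G_{b_n,\lambda})$ with
$(u_n\circ r,G^r_{b_n,\lambda})$. Theorem~\ref{contraction} and
Lemma~\ref{charts} give
\[
\|u_{n+1}^-\|\le\tfrac12\|u_n^-\|+C\lambda^2 ,
\]
and, for all times $t$ in the $n$-th step,
\[
\|u^-(t)\|\le C(\|u_n^-\|+\lambda^2)\le C(2^{-n}\theta_0+\lambda^2).
\]
Choose $n_0\ge1$ with $2^{-n_0}\theta_0\le\lambda^2$ and put
$T_0=n_0T\lambda^4$. Together with \eqref{decay} we obtain
$\|u(t)\|\le\frac12K\lambda$ and $\|u^-(t)\|\le K\lambda^2$ for $t\ge T_0$, where
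$K=K(\Omega,\gamma)$.\qed

\medskip
These bounds pass to the limits found in Subsection~\ref{sub}, which therefore
lie in $\cS^-(\lambda,K)$ as well.

\subsection{Proof of the second part}

For $\psi=\psi[u,0,G]$ put $V=-W+\alpha[\psi]H$ and
\[
\cR(u,G):=\alpha[\psi]\int H\nu'\,d\mu
-\frac12\oint H\big(A^S\nu-h^0(\eta,\eta)N\big)'\,ds\ \in\R^2 .
\]
By Lemma~\ref{composition} this is a $C^3$ function near $(0,G_0)$. If
$Q_1=Q_2=0$, the flux formula \eqref{flux} says that $\cR=\int V\nu'\,d\mu$. The
next lemma assumes no boundary conditions.

\begin{lemma}[Expansion]\label{expansion}
Let $b=(p,R)$, $G=G_{b,\lambda}$, $\|u\|\le M\lambda$ and
$\|u^-\|\le M\lambda^2$. For $\lambda\le\lambda_0(M)$, with constants depending
only on $M$, $\Omega$ and $\gamma$,
\[
\cR(u,G)=\pi\lambda^2R^{-1}\nabla H^S(p)+O(\lambda^3),\qquad
\int V(2\nu+H\psi)'\,d\mu=O(\lambda^3).
\]
\end{lemma}

\begin{proof}
Let $B=D^2\sigma_b(0)$ and $\Gamma=D^3\sigma_b(0)$. The supporting surface is
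the graph of
\[
\sigma(x)=\lambda^{-1}\sigma_b(\lambda x)
=\tfrac\lambda2B(x,x)+\tfrac{\lambda^2}6\Gamma(x,x,x)+O(\lambda^3)
\quad\text{in }C^5(\{|x|\le2\}),
\]
and $\psi=y+\sigma(y')e_3$ with $y=(1+u)\omega$. Replace $u$ by $u^+$ and
$\sigma$ by $\bar\sigma=\frac\lambda2B(x,x)$, and mark the resulting quantities
with a bar. The barred configuration is symmetric under $r$. So the barred
versions of all the horizontal integrals below vanish.

Each of $\psi$, $\nu$, $H$, $h^0(\eta,\eta)$, $\alpha$, $V$, $N$, $d\mu$, $ds$
differs from its barred version by $O(\lambda^2)$, and from its value for the
round half-sphere on the plane by $O(\lambda)$. In particular $\alpha$, $V$,
$2\nu+H\psi$, $h^0(\eta,\eta)$ and $N'$ are $O(\lambda)$. A product containing
two of these small factors differs from its barred version by $O(\lambda^3)$.
Consequently
\[
\int V(2\nu+H\psi)'\,d\mu=O(\lambda^3),\qquad
\oint Hh^0(\eta,\eta)N'\,ds=O(\lambda^3).
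\]
In the same way $\int H\nu'\,d\mu=O(\lambda^2)$, so the first term of $\cR$ is
$O(\lambda^3)$.

One term remains. For tangent vectors of the graph,
$h^S(v,w)=D^2\sigma(v',w')/\sqrt{1+|D\sigma|^2}$. On $\partial\Sp$ this gives
$\bar A^S=O(\lambda)$ and
$A^S-\bar A^S=\lambda^2\Gamma(\omega,\cdot,\cdot)+O(\lambda^3)$. Subtracting the
barred integral and using $H\nu=-2\omega+O(\lambda)$, we find
\[
-\frac12\oint H(A^S\nu)'\,ds
=\lambda^2\int_{\mathbb S^1}\Gamma(\omega,\omega,\cdot)\,d\omega+O(\lambda^3)
=\pi\lambda^2\,\nabla\Delta\sigma_b(0)+O(\lambda^3).
\]
Finally $H^S(F_b(x))=\Delta\sigma_b(x)+O(|x|^2)$, so
$\nabla\Delta\sigma_b(0)=R^{-1}\nabla H^S(p)$.
\end{proof}

Now let $\phi$ be a solution in $\cS^-(\lambda,M)$. Fix $t$ and write
$\phi(t)=p+\lambda R\psi$ with $p=\xi(t)$. By \eqref{moments} and scaling, the
center of mass satisfies
\[
R^{-1}\dot c=\frac1{2\pi\lambda^3}\int V(\nu-H\psi)\,d\mu ,
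\]
where the right side is computed for $\psi$. We write
$\nu-H\psi=3\nu-(2\nu+H\psi)$ and apply Lemma~\ref{expansion}. The component of
$\dot c$ in $T_pS$ is then
\[
\dot c^{\,\top}=\frac{3R\,\cR+O(\lambda^3)}{2\pi\lambda^3}
=\frac3{2\lambda}\nabla H^S(p)+O(1).
\]
Differentiating $c=\xi+d\,N(\xi)$, where $d=O(\lambda)$, gives
$\dot c^{\,\top}=(I-dA^S)\dot\xi$. Hence
$\dot\xi=\frac3{2\lambda}\nabla H^S(\xi)+O(1)$, uniformly in $t$.\qed

\section{Proof of Theorem \ref{thm3}}

For $G$ near $G_0$, estimate \eqref{contr} shows that $\Phi(\cdot,G)$ is a
contraction of the ball $\|u\|\le\varepsilon/2$. Its fixed point $U(G)$ is a
$C^3$ function of $G$ by the implicit function theorem. It satisfies $U(G_0)=0$
and $U(G^r)=U(G)\circ r$. By Lemma~\ref{charts},
\[
\|U(G_{b,\lambda})\|\le C|\lambda|,\qquad \|U(G_{b,\lambda})^-\|\le C\lambda^2 .
\]
So Lemma~\ref{expansion} applies to the $C^3$ function
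\begin{equation}\label{reduced}
\rho(b,\lambda):=\cR\big(U(G_{b,\lambda}),G_{b,\lambda}\big)
=\pi\lambda^2R^{-1}\nabla H^S(p)+O(\lambda^3).
\end{equation}

\begin{lemma}\label{finite}
Suppose that all critical points of $H^S$ are nondegenerate. For small
$\lambda>0$ there is a finite set $Z_\lambda\subset S$ such that every critical
point $\phi^\lambda_{b,u}\in\cS(\lambda,K\lambda)$ has its barycenter in
$Z_\lambda$ and satisfies $u=U(G_{b,\lambda})$.
\end{lemma}

\begin{proof}
For such a critical point, the constant triple $(u,0,\alpha[\psi])$ solves
\eqref{system}. Its norm is $O(\lambda)$, hence less than $\delta$. So $u$ is a
fixed point of $\Phi(\cdot,G_{b,\lambda})$, that is, $u=U(G_{b,\lambda})$. Since
$V=0$, the flux formula gives $\rho(b,\lambda)=0$. This holds for every frame at
the barycenter.

As in \cite{Ye,AK} we divide by $\lambda^2$. By \eqref{reduced} and Taylor's
formula, $\rho=\lambda^2\tilde\rho$, where
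\[
\tilde\rho(b,\lambda)=\int_0^1(1-s)\,(\partial_\lambda^2\rho)(b,s\lambda)\,ds
\]
is $C^1$ and $\tilde\rho(b,0)=\pi R^{-1}\nabla H^S(p)$. Near each of the
finitely many critical points of $H^S$ choose a frame field $p\mapsto b_p$. By
the implicit function theorem, $p\mapsto\tilde\rho(b_p,\lambda)$ has only one
zero in a fixed neighbourhood of that point when $\lambda$ is small. By
compactness there are no zeros outside these neighbourhoods for small $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The limit points of $\xi(t)$ as $t\to\infty$ form a nonempty connected set. By
Subsections~\ref{sub} and~\ref{odd} this set is contained in $Z_\lambda$. Hence
$\xi(t)$ converges to a point $p_*$.

Choose a frame field $b_p$ near $p_*$, oriented like $b(t)$ for large $t$. After
rotating the parameterization about $e_3$ by a time-dependent angle that
vanishes at $t=0$, we have $b(t)=b_{\xi(t)}$ for large $t$. Then
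$b(t)\to b_*:=b_{p_*}$. By Lemma~\ref{finite}, every subsequential limit of
$u(t)$ equals $u_*:=U(G_{b_*,\lambda})$. Thus
$\phi(t)\to\phi_*:=\phi^\lambda_{b_*,u_*}\in\cS^-(\lambda,K)$ in $C^{4,\beta}$
for all $\beta<\gamma$.

The surface $\phi^{p_*,\lambda}$ of \cite[Appendix B]{Me} is by definition the
unique almost half-sphere that is critical for prescribed area $2\pi\lambda^2$
and prescribed barycenter $p_*$. Since $\phi_*$ has this property, the two
coincide.
\end{proof}

\appendix
\section{Parabolic Schauder theory and composition maps}\label{app}

For $0\le k\le4$, the space $C^{k+\gamma}_T$ consists of the functions on
$[0,T]\times\Sp$ with continuous derivatives $\partial_t^j\nabla^iw$ for
$4j+i\le k$ and finite norm. The norm is the sum of the suprema of these
derivatives, their spatial $\gamma$-H\"older seminorms for $4j+i=k$, and their
temporal H\"older seminorms with exponent $(k+\gamma-4j-i)/4$ whenever this
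number is less than $1$. The spaces over $\partial\Sp$ are defined in the same
way. All of them are Banach algebras. In \cite{Me}, $C^{4+\gamma}_T$ is called
$C^{4,1,\gamma}$. Interpolation between $C^{0,\gamma}$ and $C^{4,\gamma}$ gives
\begin{equation}\label{interp}
\|w(t)-w(s)\|_{C^i}\le C|t-s|^{(4+\gamma-i)/4}
\sup_{[0,T]}\big(\|w\|+\|\dot w\|_{C^{0,\gamma}}\big),\qquad1\le i\le4 .
\end{equation}

We use the following case of Solonnikov's theorem \cite[Theorem 4.9]{So}; see
also \cite[Theorem VI.21]{EZ}.

\begin{theorem}\label{schauder}
Let $\mathcal A,\mathcal B_1,\mathcal B_2$ be linear spatial differential
operators of orders $4,1,3$, with coefficients in $C^\gamma_T$,
$C^{3+\gamma}_T(\partial\Sp)$, $C^{1+\gamma}_T(\partial\Sp)$ respectively.
Suppose that their top-order coefficients differ from those of
$\frac12\Delta^2$, $\partial_\eta$, $-\partial_\eta\Delta$ by at most a
sufficiently small absolute constant in the supremum norm. Then
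\[
w\mapsto(\dot w+\mathcal Aw,\ \mathcal B_1w,\ \mathcal B_2w,\ w(0))
\]
is an isomorphism from $C^{4+\gamma}_T$ onto the space of all
\[
(f,g_1,g_2,w_0)\in C^\gamma_T\times C^{3+\gamma}_T(\partial\Sp)
\times C^{1+\gamma}_T(\partial\Sp)\times C^{4,\gamma}(\Sp)
\]
with $g_j(0)=\mathcal B_j(0)w_0$ for $j=1,2$.
\end{theorem}

To apply the cited theorem, identify $\Sp$ with a disk by stereographic
projection. Its hypotheses are parabolicity and the complementing condition.
Both are open conditions on the top-order coefficients, so it suffices to check
them for the model operators. Parabolicity is clear. For the complementing
condition let $k\in\R$, $\operatorname{Re}\mu\ge0$ and $(\mu,k)\ne0$, and let
$v$ be a decaying solution of
\[
\mu v+\tfrac12(\partial_s^2-k^2)^2v=0\quad(s>0),\qquad
\partial_sv(0)=\partial_s^3v(0)=0 .
\]
Testing with $\bar v$ gives
$\mu\int_0^\infty|v|^2+\frac12\int_0^\infty|\partial_s^2v-k^2v|^2=0$. Hence
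$\partial_s^2v=k^2v$, and the decay and $\partial_sv(0)=0$ force $v=0$.

\begin{lemma}\label{composition}
Let $E$ be one of the algebras $C^{k+\gamma}_T$, or let
$E=C^{1,\gamma/4}([0,T])$ and $k=1$. Let $Z\subset\R^d$ be compact and convex.
Then $(g,y)\mapsto g\circ y$ is a $C^3$ map from
$C^{k+5}(Z)\times\{y\in E^d:\ y\text{ takes values in }\operatorname{int}Z\}$
to $E$.
\end{lemma}

\begin{proof}
The chain rule gives $\|g\circ y\|_E\le C(\|y\|_E)\|g\|_{C^{k+1}}$. For
$g\in C^{k+5}$ this bound applies to $D^jg$ for all $j\le4$. Since $E$ is an
algebra, Taylor's formula with integral remainder shows that $y\mapsto g\circ y$
has the locally Lipschitz derivatives $(D^jg)\circ y$ for $j\le3$, with bounds
linear in $\|g\|_{C^{k+5}}$. The dependence on $g$ is linear, so the map is
jointly $C^3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAG} H.~Abels, N.~Arab and H.~Garcke, On convergence of solutions to
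equilibria for fully nonlinear parabolic systems with nonlinear boundary
conditions, arXiv:1403.4526.

\bibitem{AK} R.~Alessandroni and E.~Kuwert, Local solutions to a free boundary
problem for the Willmore functional, \emph{Calc. Var. Partial Differential
Equations} 55 (2016); arXiv:1408.6670.

\bibitem{BF} G.~Bellettini and G.~Fusco, Some aspects of the dynamic of
$V=H-\bar H$, \emph{J. Differential Equations} 157 (1999), 206--246.

\bibitem{DRSS} A.~Dall'Acqua, F.~Rupp, R.~Sch\"atzle and M.~Schlierf, Stability
of the free boundary Willmore problem, arXiv:2601.18388.

\bibitem{EZ} S.~D.~Eidelman and N.~V.~Zhitarashu, \emph{Parabolic Boundary Value
Problems}, Birkh\"auser, Basel, 1998.

\bibitem{GTT} A.~Gruber, M.~Toda and H.~Tran, Stationary surfaces with
boundaries, arXiv:1912.07103.

\bibitem{LM} T.~Lamm and J.~Metzger, Small surfaces of Willmore type in
Riemannian manifolds, \emph{Int. Math. Res. Not.} (2010); arXiv:0909.0590.

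\bibitem{Me} J.-H.~Metsch, On the area-preserving Willmore flow of small bubbles
sliding on a domain's boundary, \emph{Adv. Calc. Var.} (2024),
doi:10.1515/acv-2023-0023. References are to the preprint arXiv:2203.12956.

\bibitem{Ri} T.~Rivi\`ere, Analysis aspects of Willmore surfaces,
\emph{Invent. Math.} 174 (2008), 1--45.

\bibitem{So} V.~A.~Solonnikov, On boundary value problems for linear parabolic
systems of differential equations of general form, \emph{Proc. Steklov Inst.
Math.} 83 (1965), 1--184.

\bibitem{Ye} R.~Ye, Foliation by constant mean curvature spheres, \emph{Pacific
J. Math.} 147 (1991), 381--396.

\end{thebibliography}
\end{document}
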